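\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bM}{\bar M}
\newcommand{\bi}{\bar i}
\newcommand{\bj}{\bar j}
\newcommand{\bk}{\bar k}
\newcommand{\bn}{\bar n}
\newcommand{\p}{\partial}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Guan--Sun theorem]
{A Short Proof of the Guan--Sun Theorem on\\ Fully Nonlinear Elliptic Equations\\
on Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Dirichlet problem for
$\chi_u^n=\psi\chi_u^{n-\alpha}\wedge\omega^\alpha$ on a compact Hermitian
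manifold has a smooth solution whenever it has a $C^2$ subsolution. The equation
is differentiated only along holomorphic vector fields, and a single lemma gives
both the mixed and the double normal estimates on the boundary. All
$1\le\alpha\le n$ are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\bM,\omega)$ is a compact connected Hermitian manifold of complex
dimension $n\ge2$, with interior $M$ and smooth boundary $\p M$. As usual, every
point of $\bM$ lies in a holomorphic chart. Fix a smooth real $(1,1)$ form $\chi$
on $\bM$, write $\chi_u=\chi+\frac{\sqrt{-1}}2\p\bar\p u$, and call $u$
\emph{admissible} if $\chi_u>0$ on $\bM$. For $1\le\alpha\le n$ and $\psi>0$ we
consider the equation
\begin{equation}\label{eq}
\chi_u^n=\psi\,\chi_u^{n-\alpha}\wedge\omega^\alpha\quad\text{in }M
\end{equation}
and, when $\p M\ne\emptyset$, the boundary condition
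\begin{equation}\label{bc}
u=\varphi\quad\text{on }\p M.
\end{equation}

The case $\alpha=n$ is the complex Monge--Amp\`ere equation of Yau~\cite{Yau} and
Caffarelli, Kohn, Nirenberg and Spruck~\cite{CKNS}. The case $\alpha=1$ is the
$J$-equation of Donaldson~\cite{Do}. On closed K\"ahler manifolds, with $\chi$
K\"ahler and $\psi$ constant, solvability was characterized by Song and
Weinkove~\cite{SW} for $\alpha=1$ and by Fang, Lai and Ma~\cite{FLM} for
$\alpha<n$. The following theorem is due to Guan and Sun~\cite{GS} for
$2\le\alpha\le n-2$, and to Guan and Li~\cite{GL10,GL12,GL13} for the other
values of $\alpha$. Our purpose is to give it a simpler proof.

\begin{theorem}\label{main}
Assume $\p M\neq\emptyset$, $0<\psi\in C^\infty(\bM)$ and
$\varphi\in C^\infty(\p M)$. If some admissible $\ul u\in C^2(\bM)$ satisfies
\begin{equation}\label{sub}
\chi_{\ul u}^n\ge\psi\,\chi_{\ul u}^{n-\alpha}\wedge\omega^\alpha\ \text{ on }\bM,
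\qquad \ul u=\varphi\ \text{ on }\p M,
\end{equation}
then \eqref{eq}--\eqref{bc} has exactly one admissible solution
$u\in C^\infty(\bM)$.
\end{theorem}

As in \cite{GS}, the theorem rests on a boundary estimate and two global estimates.

\begin{theorem}\label{bdry}
Let $0<\psi\in C^2(\bM)$, $\varphi\in C^4(\p M)$, and let $\ul u$ be as in
Theorem~\ref{main}. Every admissible solution $u\in C^3(\bM)$ of
\eqref{eq}--\eqref{bc} satisfies
\[ \max_{\p M}|\nabla^2u|\le C. \]
Here $C$ depends only on $(\bM,\omega,\chi)$, upper bounds for $|u|_{C^1}$,
$|\psi|_{C^2}$, $|\varphi|_{C^4}$, $|\ul u|_{C^2}$, and positive lower bounds for
$\psi$ and $\chi_{\ul u}$.
\end{theorem}

This estimate is stated in \cite{GS} for $\psi\in C^1$. Our proof uses two
derivatives of $\psi$, which costs nothing in Theorem~\ref{main}. The global
estimates also hold under the cone condition of \cite{SW,FLM},
\begin{equation}\label{cone}
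n\chi_{\ul u}^{n-1}>(n-\alpha)\psi\,\chi_{\ul u}^{n-\alpha-1}\wedge\omega^\alpha
\quad\text{on }\bM,
\end{equation}
and for them $\p M$ may be empty.

\begin{theorem}\label{global}
Let $0<\psi\in C^2(\bM)$, and suppose that an admissible $\ul u\in C^2(\bM)$
satisfies \eqref{cone} or the inequality in \eqref{sub}. Every admissible
solution $u\in C^4(M)\cap C^2(\bM)$ of \eqref{eq} satisfies
\[
\sup_M|\nabla u|\le C\big(1+\sup_{\p M}|\nabla u|\big),\qquad
\sup_M|\Delta u|\le C\big(1+\sup_{\p M}|\Delta u|\big),
\]
where $C$ depends on $u$ only through $|u|_{C^0}$.
\end{theorem}

Much wider classes of equations have been studied since \cite{GS}. See
Sz\'ekelyhidi~\cite{Sz} and Guo and Song~\cite{GuoS} for closed manifolds, and
Feng, Ge and Zheng~\cite{FGZ}, Collins and Picard~\cite{CP} and
Yuan~\cite{Yu} for the Dirichlet problem. The general theory needs
further tools, such as blow-up and a Liouville theorem, or a stability
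estimate. As far as we know, \cite{GS} has remained the most direct route to
Theorem~\ref{main}. We shorten it in three places.

\emph{The boundary estimates.} The usual proof builds one barrier for the mixed
derivatives and another for the double normal derivative. Each contains a squared
derivative of $u$, introduced in \cite{CKNS} to absorb the second derivatives
$u_{ij}$ which the equation does not control. These terms never appear if $u$ is
differentiated along a holomorphic vector field. We observe that, on the boundary,
any vector field can be replaced by a holomorphic one with an error $O(|z|^2)$.
The resulting Lemma~\ref{touch} gives both estimates.

\emph{The subsolution.} The key lemma of \cite{GS}, quoted there from \cite{FLM},
holds only where $\Delta u$ is large, so the remaining points need separate
arguments. We use Lemma~\ref{key} instead. It holds at every point and is a single
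application of concavity.

\emph{The third order terms.} We use no connection, torsion or commutation
formulas. The inequality for symmetric functions from \cite{GLZ} is replaced by
the subharmonicity of $\log\sum|h_k|^2$ for holomorphic $h_k$ (Lemma~\ref{sh}).

Several ideas are borrowed. The barrier \eqref{barrier} comes from Guan and
Spruck~\cite{GSp} and Guan~\cite{G98}. Approximately tangential vector fields and
the distance to a projected convex set are used in the real case by Caffarelli,
Nirenberg and Spruck~\cite{CNS}. The choice of an extremal boundary point is
Trudinger's~\cite{Tr}, as it is in \cite{GS}. Lemma~\ref{key} is a variant of the
subsolution lemmas in \cite{FLM,G14,Sz}, and Lemma~\ref{sh} is a form of the
classical curvature computation for holomorphic sections. The global test
functions descend from those of \cite{Yau,Bl,HMW}, with the exponential weight of
\cite{GS}. Finally, we avoid a global bound for the real Hessian by the device of
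Wang~\cite{W}, as in \cite{TWWY,CP}. Beyond linear elliptic theory, the only
result quoted without proof is the Evans--Krylov estimate, Theorem~\ref{EK}.

Section~\ref{prelim} contains three lemmas on the operator. Theorem~\ref{global}
is proved in Sections~\ref{grad} and~\ref{second}, Theorem~\ref{bdry} in
Section~\ref{boundary}, and Theorem~\ref{main} in Section~\ref{exist}.

\section{Preliminaries}\label{prelim}

Subscripts on functions and on components of tensors denote ordinary partial
derivatives in holomorphic coordinates. All coordinates come from a fixed finite
atlas by affine changes which make $g_{i\bj}=\delta_{ij}$ at a chosen point,
where $\omega=\frac{\sqrt{-1}}2g_{i\bj}\,dz_i\wedge d\bar z_j$. The derivatives of
the background data are therefore uniformly bounded. We identify real $(1,1)$
forms with Hermitian matrices, and write $\fg_{i\bj}=\chi_{i\bj}+u_{i\bj}$ and
$\Delta u=g^{i\bj}u_{i\bj}$. The letters $c,C$ denote positive constants under
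control.

For positive Hermitian matrices $A,G$ let $\lambda_i$ be the eigenvalues of
$G^{-1}A$. Put $\mu_i=1/\lambda_i$, $\mu_I=\prod_{i\in I}\mu_i$, and
\[ F(A,G)=\Big(\sum_{|I|=\alpha}\mu_I\Big)^{-1/\alpha}. \]
We write $F(A)$ when $G$ is the metric. Equation \eqref{eq} is
\[ F(\fg)=f,\qquad f:=\Big(\psi\big/\tbinom n\alpha\Big)^{1/\alpha}, \]
and the inequality in \eqref{sub} is $F(\chi_{\ul u})\ge f$. The function $F$ is
smooth. It is strictly increasing and homogeneous of degree $1$ in $A$. It is
decreasing and homogeneous of degree $-1$ in $G$, so that
\begin{equation}\label{DG}
|D_GF[E]|\le C F\,|E|_G .
\end{equation}

\begin{lemma}\label{sh}
Let $A(t),G(t)$ be positive Hermitian matrices, of class $C^2$ in a complex
variable $t$. Then
\[
F\cdot\big(\log F(A,G)\big)_{t\bar t}\le
D_AF\big[A_{t\bar t}-A_tA^{-1}A_{\bar t}\big]
+D_GF\big[G_{t\bar t}-G_tG^{-1}G_{\bar t}\big].
\]
\end{lemma}

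\begin{proof}
We work at $t=0$. Let $P(t)=(A(0)+tA_t(0))A(0)^{-1/2}$, and define $Q(t)$ from $G$
in the same way. At $0$ the matrix $PP^*$ agrees with $A$ to first order and
$(PP^*)_{t\bar t}=A_tA^{-1}A_{\bar t}$; likewise for $QQ^*$. By the chain rule,
the left side minus the right side equals
$F\cdot(\log F(PP^*,QQ^*))_{t\bar t}$. By the Cauchy--Binet formula,
$F(PP^*,QQ^*)^{-\alpha}$ is the sum of the squared moduli of the
$\alpha\times\alpha$ minors of the holomorphic matrix $P^{-1}Q$. Its logarithm is
therefore subharmonic.
\end{proof}

Taking $G$ constant and $A(t)=A_0+(t+\bar t)B$, we see that $\log F$ is concave in
$A$. Hence
\begin{equation}\label{conc}
D_AF(A,G)[B]\ge F(B,G)\quad\text{for all }B>0,\text{ with equality for }B=A.
\end{equation}
Indeed, by homogeneity we may assume $F(B,G)=F(A,G)$, and then concavity gives
$D_AF[B-A]\ge0$.

From now on $u$ is an admissible solution of \eqref{eq}. Let
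$F^{i\bj}=\p F/\p A_{i\bj}$, evaluated at $(\fg,g)$, and set
\[
Lv=F^{i\bj}v_{i\bj},\quad \cF=F^{i\bj}g_{i\bj},\quad
\langle\xi,\eta\rangle_F=F^{i\bj}\xi_i\overline{\eta_j},\quad
|\xi|_F^2=\langle\xi,\xi\rangle_F\le\cF|\xi|^2 .
\]
In a unitary frame which diagonalizes $\fg$ we have $F^{i\bj}=F_i\delta_{ij}$, with
\begin{equation}\label{Fi}
F_i\lambda_i=\frac{f^{\alpha+1}}\alpha\sum_{|I|=\alpha,\ I\ni i}\mu_I>0,
\qquad \sum_iF_i\lambda_i=f .
\end{equation}
The product $F_i\lambda_i$ is largest when $\mu_i$ equals $\mu_*:=\max_j\mu_j$.
Also $\binom n\alpha\mu_*^\alpha\ge f^{-\alpha}$. Therefore
\begin{equation}\label{trace}
\cF\ge f\mu_*/n\ge c .
\end{equation}

\begin{lemma}\label{hol}
If $V=V^k\p_k$ is a holomorphic vector field in a chart, then
$|L(Vu)|\le C|V|_{C^1}\cF$.
\end{lemma}

\begin{proof}
Since $V$ is holomorphic,
$L(Vu)=V^kLu_k+V^k_i\,F^{i\bj}u_{k\bj}$. Differentiating the equation and using
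\eqref{DG} gives $F^{i\bj}\fg_{i\bj k}=O(1)$. The tensor $F^{i\bj}\fg_{k\bj}$ is
bounded by \eqref{Fi}. Passing from $\fg$ to $u$ adds terms $O(\cF)$, and
$\cF\ge c$.
\end{proof}

\begin{lemma}\label{key}
Let $\ul u$ be as in Theorem~\ref{global}. There are $\epsilon,R>0$, independent
of $u$, such that at every point and for every unit $(1,0)$ form $\xi$,
\begin{equation}\label{keyineq}
L(\ul u-u)\ge2\epsilon\cF-R|\xi|_F^2 .
\end{equation}
If $F(\chi_{\ul u})\ge f$, one can take $R=1$, with $\epsilon$ depending only on
positive upper and lower bounds for $\chi_{\ul u}$.
\end{lemma}

\begin{proof}
Let $\theta=\frac{\sqrt{-1}}2\xi\wedge\bar\xi$. It suffices to find $\epsilon,R$
such that $B=\chi_{\ul u}-2\epsilon\omega+R\theta$ is positive and $F(B)\ge f$.
For then \eqref{conc} gives $F^{i\bj}B_{i\bj}\ge f=F^{i\bj}\fg_{i\bj}$, which is
\eqref{keyineq}.

If $F(\chi_{\ul u})\ge f$, note that $F(\chi_{\ul u}+\theta)>F(\chi_{\ul u})$. By
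compactness this persists after subtracting a small multiple of $\omega$. If
\eqref{cone} holds, put $B_R=\chi_{\ul u}+R\theta$. As $\theta^2=0$, the form
$B_R^n-\psi B_R^{n-\alpha}\wedge\omega^\alpha$ is affine in $R$, and its slope is
positive by \eqref{cone}. So $F(B_R)>f$ for large $R$, and compactness again
provides $\epsilon$.
\end{proof}

For the global estimates we normalize as follows. Choose $\tilde u\in
C^\infty(\bM)$ so close to $\ul u$ in $C^2$ that
$\chi_{\tilde u}\ge\chi_{\ul u}-\epsilon\omega$. Replace $\chi$ by
$\chi_{\tilde u}$ and $u$ by $u-\tilde u$. This changes neither $\fg$ nor $L$, and
now $-Lu\ge\epsilon\cF-R|\xi|_F^2$. Thus for every constant $N>0$ the weight
$\phi=Ne^{-u}$ satisfies, for all unit $\xi$,
\begin{equation}\label{weight}
\p\phi=-\phi\,\p u,\qquad
L\phi\ge\phi\big(\epsilon\cF-R|\xi|_F^2+|\p u|_F^2\big).
\end{equation}
In Sections~\ref{grad} and~\ref{second} the constants depend only on $\omega$,
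the new $\chi$, and on $\epsilon$, $R$, $|f|_{C^2}$, $\min f$ and $|u|_{C^0}$.

\section{The gradient estimate}\label{grad}

\begin{proposition}\label{C1}
In the setting of Theorem~\ref{global},
$\sup_M|\p u|\le C(1+\sup_{\p M}|\p u|)$.
\end{proposition}

\begin{proof}
Suppose that $e^\phi|\p u|^2$ is maximal at an interior point $p$. We must bound
$w=|\p u|(p)$, and may assume $w\ge1$. Choose coordinates in which
$g_{i\bj}=\delta_{ij}$ and $u_2=\dots=u_n=0$ at $p$. Since
$|u_1|^2\le g_{1\bar1}|\p u|^2$, with equality at $p$, the function
\[ \Psi=\log|u_1|^2-\log g_{1\bar1}+\phi \]
has a local maximum at $p$. Put $b_i=u_{i\bar1}/u_{\bar1}$ and
$\gamma=\p\log g_{1\bar1}$. At $p$, the condition $\p\Psi=0$ reads
$u_{1i}/u_1=\gamma_i+\phi u_i-b_i$. Hence, by Lemma~\ref{hol},
\begin{align*}
L\log|u_1|^2
&=2\re\Big\{\frac{Lu_1}{u_1}-F^{i\bj}\frac{u_{1i}}{u_1}\overline{b_j}\Big\}\\
&=2\re\Big\{\frac{Lu_1}{u_1}+|b|_F^2-\langle\gamma,b\rangle_F
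   -\phi F^{1\bj}u_{1\bj}\Big\}
\ge-C\cF-2\phi\re F^{1\bj}u_{1\bj}.
\end{align*}
With \eqref{weight} for $\xi=dz_1$ this gives
\[
0\ge L\Psi\ge-C_0\cF
+\phi\big(\epsilon\cF+(w^2-R)F^{1\bar1}-2\re F^{1\bj}u_{1\bj}\big),
\]
where $C_0$ is independent of $N$. Fix $N$ so that $\phi\ge4C_0/\epsilon$ on
$\bM$. By the Schwarz inequality,
$2|F^{1\bj}\chi_{1\bj}|\le\frac\epsilon4\cF+CF^{1\bar1}$. Therefore
\[ \tfrac\epsilon2\cF+(w^2-C_1)F^{1\bar1}\le2F^{1\bj}\fg_{1\bj}. \]
A unitary diagonalization of $\fg$ shows that $F^{1\bar1}$ and
$F^{1\bj}\fg_{1\bj}$ are convex combinations, with the same weights, of the $F_i$
and of the $F_i\lambda_i$. So for some index $i$,
\begin{equation}\label{onei}
\tfrac\epsilon2\cF+(w^2-C_1)F_i\le2F_i\lambda_i .
\end{equation}
We may assume $w^2\ge C_1$. Then $\epsilon\cF\le4F_i\lambda_i\le4f$, so
$\mu_*\le C$ by \eqref{trace}. Now \eqref{trace} and \eqref{Fi} give
\[ c\le\tfrac\epsilon4\cF\le F_i\lambda_i\le C\mu_i\mu_*^{\alpha-1}\le C/\lambda_i. \]
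Thus $\lambda_i\le C$, and $w^2\le C_1+2\lambda_i\le C$ by \eqref{onei}.
\end{proof}

\section{Boundary estimates for second derivatives}\label{boundary}

We now prove Theorem~\ref{bdry}. Extend $\varphi$ to $\bM$, subtract it from $u$
and $\ul u$, and replace $\chi$ by $\chi_\varphi\in C^2$. Then $u=\ul u=0$ on
$\p M$. By \eqref{conc} we have $L(\ul u-u)\ge F(\chi_{\ul u})-f\ge0$, so the
maximum principle gives
\begin{equation}\label{comp}
u\ge\ul u .
\end{equation}

Let $\sigma$ be the distance to $\p M$, multiplied by a constant so that
$|\p\sigma|=1$ near $\p M$. Let $\nu=\nabla\sigma/|\nabla\sigma|^2$. On $\p M$ we
have
\[ du=a\,d\sigma,\qquad d\ul u=\ul a\,d\sigma,\qquad -C\le\ul a\le a\le C, \]
where $a=\nu u$ and $\ul a=\nu\ul u$. For a small fixed $t>0$ put
$v=u-\ul u+t\sigma-\sigma^2/2$. By \eqref{comp}, and by Lemma~\ref{key} with
$R=1$ and $\xi=\p\sigma$,
\begin{equation}\label{barrier}
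v\ge0,\qquad Lv\le-2\epsilon\cF+(t-\sigma)L\sigma\le-\epsilon\cF
\qquad\text{on }\{\sigma\le t\}.
\end{equation}

Given $p\in\p M$, take coordinates $z$ centered at $p$ and let
$\Omega=M\cap\{|z|<\delta\}$. Here $\delta$ is small and independent of $p$, and
$\sigma\le t$ on $\Omega$. We write $D^2u$ for the real Hessian in these
coordinates.

\begin{lemma}\label{touch}
Let $Y$ be a real vector field and $h$ a function on $\bar\Omega$, both bounded in
$C^2$. Suppose that $Yu\le h$ on $\p M\cap\bar\Omega$, with equality at $p$. Then
$D^2u(Y,\nu)\le C$ at $p$.
\end{lemma}

\begin{proof}
Choose constant $(1,0)$ vector fields $V_0,V_1$ with $\re V_0=Y$ and
$V_1\sigma=1$ at $p$. The function $(Y-\re V_0)\sigma$ vanishes at $p$. Its linear
Taylor part, like every real linear function, is $\re\ell(z)$ for a complex linear
function $\ell$. Let
\[ X=\re\big(V_0+\ell(z)V_1\big). \]
Then $X$ is the real part of a holomorphic vector field, $X(p)=Y(p)$, and
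$(X-Y)\sigma=O(|z|^2)$. On $\p M\cap\bar\Omega$ it follows that
\[ Xu-h\le(X-Y)u=a\,(X-Y)\sigma\le C|z|^2 . \]
As $Xu-h$ is bounded, $Xu-h\le C_1|z|^2$ on all of $\p\Omega$. By Lemma~\ref{hol}
and \eqref{barrier}, for a large constant $C_2$ the function
\[ W=Xu-h-C_1|z|^2-C_2v \]
satisfies $LW>0$ in $\Omega$ and $W\le0$ on $\p\Omega$. Hence $W\le0$ in $\Omega$.
Since $W(p)=0$, we get $\nu W(p)\le0$, which is the assertion.
\end{proof}

Let $\tau,\tau'$ be unit vectors tangent to $\p M$ at $p$. The function
$u-a(p)\sigma$ vanishes on $\p M$ and has a critical point at $p$. So
\begin{equation}\label{tang}
D^2u(\tau,\tau')=a\,D^2\sigma(\tau,\tau')\quad\text{at }p .
\end{equation}
Extending $\tau$ as a constant field and applying Lemma~\ref{touch} with
$Y=\pm(\tau-(\tau\sigma)\nu)$ and $h=0$, we obtain $|D^2u(\tau,\nu)|\le C$ at $p$.

Take a smooth unitary $(1,0)$ frame $e_1,\dots,e_n$ on $\bar\Omega$ with
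$e_1,\dots,e_{n-1}\in\ker\p\sigma$. In the rest of this section matrices refer to
such a frame, and $A'$ is the upper left $(n-1)\times(n-1)$ block of $A$. We have
shown that, at every boundary point,
\begin{equation}\label{entries}
|\fg_{i\bj}|\le C\ \text{ for }(i,j)\ne(n,n),\qquad
\fg_{n\bn}=\kappa\,D^2u(\nu,\nu)+O(1),
\end{equation}
with a fixed normalizing constant $\kappa>0$. Since $\fg_{n\bn}>0$, it remains
only to bound $\fg_{n\bn}$ from above. For this we use the set
\[ \cK=\{A':\ A>0,\ F(A)>1\}. \]
It is open, convex and unitarily invariant, and it consists of positive matrices.
It contains $A'$ whenever $F(A)\ge1$, as one sees by increasing $A_{n\bn}$. For
$B\in\cK$ let $\rho(B)>0$ be the Hilbert--Schmidt distance from $B$ to $\p\cK$.

\begin{lemma}\label{gap}
Let $A>0$ have all entries other than $A_{n\bn}$ bounded by $K$.
\begin{enumerate}
\item[(i)] If $F(A)\ge1$ and $A_{n\bn}\le K$, then $\rho(A')\ge c(K)>0$.
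\item[(ii)] If $F(A)=1$ and $\rho(A')\ge1/K$, then $A_{n\bn}\le C(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), every $\mu_j\ge1/(nK)$ and every $\mu_I\le1$, so $\mu_*$ is bounded. The
matrices in question thus form a compact set of positive matrices, on which
$\rho(A')$ is positive and continuous.

If (ii) fails, there is a sequence $A_k$ as in (ii) with $A_k'\to B\in\cK$ and
$(A_k)_{n\bn}\to\infty$. For a small $s>0$ we have $B-sI=A_0'$ for some $A_0>0$
with $F(A_0)>1$. Then $A_k>A_0$ for large $k$, which contradicts $F(A_k)=1$.
\end{proof}

By \eqref{entries} and Lemma~\ref{gap}(ii), it is enough to find a positive lower
bound for
\[ m=\min_{\p M}\rho(\fg'/f). \]
Lemma~\ref{gap}(i) gives $\rho(\chi_{\ul u}'/f)\ge2m_0$ on $\p M$, with $m_0>0$
under control. We may assume $m\le m_0$.

Let $m$ be attained at $p$, and put $B_0=(\fg'/f)(p)$. Take a supporting
hyperplane of $\cK$ at a point of $\p\cK$ nearest to $B_0$, and let $\Lambda$ be
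the signed distance to it. Then $\Lambda$ is affine, $\Lambda\ge\rho$ on $\cK$, and
$\Lambda(B_0)=m$. Its coefficients are bounded because $B_0$ is bounded. Let
$\Sigma=(\sigma_{i\bj})'$, and define on $\bar\Omega$
\[ h=\Lambda(\chi'/f)-m,\qquad q=\Lambda(0)-\Lambda(\Sigma/f). \]
These functions are bounded in $C^2$. By \eqref{tang} and its analogue for
$\ul u$, we have $\fg'=\chi'+a\Sigma$ and $\chi_{\ul u}'=\chi'+\ul a\Sigma$ on
$\p M$. So on $\p M\cap\bar\Omega$,
\[
h-qa=\Lambda(\fg'/f)-m\ge0,\qquad
h-q\ul a=\Lambda(\chi_{\ul u}'/f)-m\ge m_0,
\]
and the first inequality is an equality at $p$. Subtracting, we get
$q(a-\ul a)\ge m_0$ at $p$, whence $q(p)\ge c$. The first inequality also allows us
to apply Lemma~\ref{touch} with $Y=q\nu$, and this gives $D^2u(\nu,\nu)\le C$ at
$p$. Thus $\fg(p)$ is bounded, and $m\ge c$ by Lemma~\ref{gap}(i).
Theorem~\ref{bdry} is proved.

\section{The second order estimate}\label{second}

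We return to the normalization of \eqref{weight}. Let $\lambda_1$ be the largest
eigenvalue of $\fg$. Since $\lambda_1\le\tr\chi+\Delta u\le n\lambda_1$, the next
proposition completes the proof of Theorem~\ref{global}.

\begin{proposition}\label{C2}
In the setting of Theorem~\ref{global},
$\sup_M\lambda_1\le C(1+\sup_{\p M}\lambda_1)$.
\end{proposition}

\begin{proof}
Suppose that $e^\phi\lambda_1$ is maximal at an interior point $p$, where $N$ is
again to be fixed. We may assume $\lambda_1\ge1+2\phi$ at $p$. Choose coordinates
in which $g_{i\bj}=\delta_{ij}$ and $\fg_{i\bj}=\lambda_i\delta_{ij}$ at $p$. Then
\[ \Psi=\log\fg_{1\bar1}-\log g_{1\bar1}+\phi \]
has a local maximum at $p$. Lemma~\ref{sh} with $t=z_1$, together with \eqref{DG},
gives at $p$
\[
\sum_iF_i\,\fg_{i\bi1\bar1}\ge\sum_{i,k}\frac{F_i|\fg_{i\bk1}|^2}{\lambda_k}-C
\ge\frac1{\lambda_1}\sum_iF_i|\fg_{i\bar11}|^2-C .
\]
Put $\zeta=\p\log\fg_{1\bar1}$. Partial derivatives of $u$ commute, so
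$\fg_{1\bar1i\bi}=\fg_{i\bi1\bar1}+O(1)$ and
$\fg_{i\bar11}=\lambda_1\zeta_i+O(1)$. By the Schwarz inequality,
$L\fg_{1\bar1}\ge(\lambda_1-1)|\zeta|_F^2-C\cF$. The condition $\p\Psi=0$ says
that $\zeta=\phi\,\p u+O(1)$. Hence
\[
L\log\fg_{1\bar1}\ge-\frac{|\zeta|_F^2+C\cF}{\lambda_1}
\ge-\frac{2\phi^2}{\lambda_1}|\p u|_F^2-C\cF\ge-\phi|\p u|_F^2-C\cF .
\]
With \eqref{weight} for $\xi=dz_1$ we obtain
\[ 0\ge L\Psi\ge-C_0\cF+\phi(\epsilon\cF-RF_1), \]
where $C_0$ is independent of $N$. Fix $N$ so that $\phi\ge2C_0/\epsilon$ on
$\bM$. Then \eqref{trace} and \eqref{Fi} give
$c\le\frac\epsilon2\cF\le RF_1\le Rf/\lambda_1$, so $\lambda_1(p)\le C$.
\end{proof}

\section{Existence and uniqueness}\label{exist}

We use the Evans--Krylov estimate in the following standard local form. For the
interior estimate see \cite[Theorems 6.6 and 8.1]{CC}. The boundary estimate goes
back to Krylov~\cite{Kr}. For the version needed here see
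\cite[Theorem 1.2]{SS}, and for the combination of the two see
\cite[Theorem 1.4]{SS} and the comments after it.

\begin{theorem}\label{EK}
Let $U\subset\mathbb R^d$ be a smooth domain and $B_r$ a ball. Let $H(S,x)$ be
concave and uniformly elliptic in the real symmetric matrix $S$, with $H(0,x)=0$
and $|H(S,x)-H(S,y)|\le K|S||x-y|$. Suppose that $u\in C^2(\bar U\cap B_r)$
satisfies $H(D^2u,x)=k(x)$ in $U\cap B_r$ and vanishes on the possibly empty set
$\p U\cap B_r$. Then
\[ |u|_{C^{2,\beta}(\bar U\cap B_{r/2})}\le C\big(|u|_{C^0}+|k|_{C^{0,1}}\big), \]
where $\beta\in(0,1)$ and $C$ depend only on $d$, $U$, $B_r$, $K$ and the
ellipticity constants.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Uniqueness follows from \eqref{comp}, since a solution is also a subsolution.

For existence, approximate $\ul u$ in $C^2(\bM)$ by smooth functions $v_k$.
Subtract from $v_k$ the function $(v_k-\varphi)|_{\p M}$, extended constantly
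along normals and multiplied by a fixed cutoff. This correction tends to $0$ in
$C^2$, so for large $k$ we obtain a smooth admissible function equal to $\varphi$
on $\p M$. Absorbing it into $\chi$, we may assume $\chi>0$ and $\varphi=0$.

Denote by $(D_f)$ the problem of finding a smooth admissible $u$ with
$F(\chi_u)=f$ and $u|_{\p M}=0$. We claim that \emph{if $f_0,f_1$ are smooth and
positive, $(D_{f_0})$ and $(D_{f_1})$ have a common admissible $C^2$ subsolution,
and $(D_{f_0})$ is solvable, then so is $(D_{f_1})$.}

The claim implies the theorem. Choose a positive constant $f_*$ smaller than both
$F(\chi)$ and $f$. The function $0$ solves $(D_{F(\chi)})$ and is a subsolution of
$(D_{f_*})$, so $(D_{f_*})$ is solvable. Then pass from $f_*$ to $f$, with the
common subsolution $\ul u$.

To prove the claim, call the common subsolution $\ul v$ and let
$f_s=(1-s)f_0+sf_1$. By the implicit function theorem and Schauder theory, the set
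of $s\in[0,1]$ for which $(D_{f_s})$ is solvable is open. It is closed once we
have a $C^{2,\beta}$ bound for the solutions and a positive lower bound for $\fg$,
both uniform in $s$.

Let $u$ solve $(D_{f_s})$, and let $\bar u$ solve $\Delta\bar u=-\tr\chi$ with
$\bar u|_{\p M}=0$. Then $\ul v\le u\le\bar u$, which bounds $u$ on $\bM$ and
$\nabla u$ on $\p M$. Proposition~\ref{C1}, Theorem~\ref{bdry} and
Proposition~\ref{C2}, applied in this order, give $\fg\le C\omega$. The constant is
independent of $s$ by the last sentence of Lemma~\ref{key}. The equation then gives
$\fg\ge c\,\omega$.

In each chart choose a fixed compact set $\mathcal S$ of positive Hermitian
matrices whose interior contains all these $\fg(z)$ and the closure of the set of
all $\chi(z)$. For a real symmetric $2n\times2n$ matrix $S$, let $S^{\mathbb C}$
be the complex Hessian of a function with real Hessian $S$. Put
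\[
H(S,z)=\min_{B\in\mathcal S}D_AF(B,g(z))\big[\chi(z)+S^{\mathbb C}\big]-F(\chi(z)).
\]
This operator is concave and uniformly elliptic, and is Lipschitz in $z$ with
constant $C(1+|S|)$. By \eqref{conc} it equals $F(\chi+S^{\mathbb C})-F(\chi)$
whenever $\chi+S^{\mathbb C}\in\mathcal S$. In particular it is smooth for small
$S$ and vanishes at $S=0$, so the Lipschitz constant is in fact at most $C|S|$.
Moreover $H(D^2u,z)=f_s-F(\chi)$. Theorem~\ref{EK} now gives the required
$C^{2,\beta}$ bound.
\end{proof}

\end{document}
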